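\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\L{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ell}{\mathrm{Ell}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\title{Projective bundles and integral elliptic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
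\subjclass[2020]{55N34, 55N22, 57R77, 58J26, 14L05, 14M15}
\keywords{Complex cobordism, Gysin map, Elliptic homology, Formal group law, Projective bundles, Grassmann bundles}

\begin{document}

\begin{abstract}
We prove that, for every $n\geq 3$, complex bordism modulo $\C P^{n-1}$-bundles becomes a homology theory when one explicit class of dimension $24$ is inverted. No integer needs to be inverted. We identify the coefficient ring with a moduli ring of elliptic curves. Away from $n$, the theory is the product of the elliptic homology theories of the levels $N>1$ dividing $n$. If $n$ is not a prime power, it has height two at every prime. We also classify, in every characteristic, the formal group laws that are multiplicative on Grassmann bundles with fiber $\mathrm{Gr}(q,n)$, $n\neq 2q$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KS}, Kreck and Stolz obtained elliptic homology from spin bordism by a geometric operation: the total space of each $\mathbb HP^2$-bundle is identified with that of the trivial bundle, and one bordism class is inverted. Away from the prime $2$, the outcome is the level $2$ theory of Landweber--Ravenel--Stong \cite{LRS}. At the prime $2$, it is built from real $K$-theory. Behind this construction lies Ochanine's theorem \cite{Och} that projective bundles of even rank generate the kernel of the elliptic genus on rational oriented bordism. The kernels of other genera have also been described by fiber bundles. H\"ohn \cite{Hoehn} treated Hirzebruch's genera of level $N$ \cite{Hir} rationally, by twisted projective bundles of varying ranks. Totaro \cite{Tot} treated the complex elliptic genus of $SU$-manifolds away from $2$, by flops, and McTague \cite{McT} treated the Witten genus away from $6$, by Cayley plane bundles. The homology theories $\Ell^N_*(-)$ of level $N$, however, were defined through rings of modular forms, with $N$ inverted (Baker \cite{Baker}, Franke \cite{Franke}).

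We have two goals. The first is to show that ordinary projective bundles of a single rank produce elliptic homology, for every level and over the integers. For a space $Z$, let $J_n(Z)\subset MU_*(Z)$ be generated by the classes $[P(\xi)\to M\to Z]$, where $\xi$ is a complex vector bundle of rank $n$ over a closed stably complex manifold $M$. We define a class $\Delta\in MU_{24}$, independent of $n$, and put
\[
 \cE^n_*(Z):=\bigl(MU_*(Z)/J_n(Z)\bigr)[\Delta^{-1}].
\]
Our main result, Theorem \ref{thm:main}, says that \emph{for every $n\geq3$ this is a homology theory, with torsion-free coefficients and with the formal group of an elliptic curve, and that}
\[
 \cE^n_*(Z)[1/n]\;\cong\prod_{N\mid n,\ N>1}\Ell^N_*(Z)[1/n].
\]
For an odd prime $p$, the theory $\cE^p_*$ is $\Ell^p_*$ itself. When $n$ is not a prime power, every elliptic curve in every characteristic occurs in $\cE^n_*$. For example, $\C P^5$-bundles give an integral theory of height two at all primes, including $2$ and $3$. An integral description of the common kernel of the genera of levels dividing $n$ follows (Corollary \ref{cor:kernel}).

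The second goal concerns the Gysin formulas for flag bundles in complex cobordism (Quillen \cite{Qui}, Bressler--Evens \cite{BE}, Nakagawa--Naruse \cite{NN}). In cohomology and in $K$-theory, the Gysin image of $1$ does not depend on the vector bundle, whereas in cobordism it does. For Grassmann bundles with fiber $\mathrm{Gr}(q,n)$, $n\ne 2q$, we find all formal group laws over fields for which this dependence disappears (Theorem \ref{thm:field} and Corollary \ref{cor:grass}). For $q=1$ and complex coefficients, the condition is the Hirzebruch functional equation \cite[Chapter 4]{HBJ}. See Buchstaber--Netay \cite{BN} and Bunkova \cite{Bun} for its solutions when $n\leq 6$, and Netay \cite{Net} for its solutions among Krichever genera. For the first goal we need the answer in positive characteristic, and then over rings with torsion and nilpotent elements (Theorem \ref{thm:ring}).

The proofs rest on three constructions:
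\begin{itemize}
\item an algebraic group, obtained from the Gysin formula over a field;
\item a cubic curve, obtained from Quillen's residue formula over a ring;
\item a notion of level structure whose moduli stay flat at the primes dividing the level.
\end{itemize}
The first uses the classical passage from an addition theorem to an algebraic group, in the form given by Weil \cite{Weil}. In the second, the curve is recovered as the stabilizer of a space of Laurent series, as in the Krichever correspondence \cite{MumK}. In the third, we regard a coordinate on a formal group as a trivialization of a line bundle, following the viewpoint of Ando--Hopkins--Strickland \cite{AHS}.

\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation, recalls the Gysin formulas and the genera of level $N$, and defines $\Delta$. Section \ref{sec:main} classifies the formal group laws in question, first over fields and then, for projective bundles, over all rings. Section \ref{sec:appl} applies the classification to bordism and proves the main theorem. A flatness criterion is proved in the Appendix (Section \ref{sec:app}).

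\section{Notation and conventions}\label{sec:notation}

\subsection{Complex bordism and formal group laws}
Rings are commutative, formal group laws are commutative and one-dimensional, and spaces are CW complexes. We identify $MU_*$ with the Lazard ring $\L$ \cite{Qui}. A formal group law $F$ over $R$ is then a ring homomorphism $\L\to R$, which we write as $m\mapsto m(F)$. The formal sum, difference and inverse are denoted by $u+_Fv$, $u-_Fv$ and $\bar u$. Let $\omega_F=dt/(\partial F/\partial v)(t,0)$ be the invariant differential. For $u\in R((t))$, we write $\rho(u)$ for the coefficient of $t^{-1}dt$ in $u\,\omega_F$.

\subsection{Gysin formulas}
Let $\xi\to M$ have rank $n$, and let $y_1,\dots,y_n$ be the cobordism Chern roots of $\xi^\vee$. For $1\le q<n$, let $\varpi:G_q(\xi)\to M$ be the bundle of $q$-planes, so that $G_1(\xi)=P(\xi)$. With $F$ the universal law, $\varpi_*(1)$ equals
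\begin{equation}\label{eq:Sigma}
 \Sigma_{q,n}(y):=\sum_{\substack{I\subset\{1,\dots,n\}\\ |I|=q}}T_I,
 \qquad T_I:=\prod_{i\in I,\ j\notin I}\frac1{y_i-_Fy_j}
\end{equation}
(\cite[Theorem 1.8]{BE}, \cite[Remark 3.5]{NN}). This is a symmetric power series over $\L$, so it can be specialized to any formal group law. Quillen's residue formula (\cite[Theorem 1]{Qui}, \cite[Theorem 3.2]{NN}) gives, for a power series $f(t)$,
\begin{equation}\label{eq:Quillen}
 \rho\left(\frac{f(t)}{\prod_{j}(t-_Fy_j)}\right)=\sum_i\frac{f(y_i)}{\prod_{j\ne i}(y_i-_Fy_j)},
\end{equation}
where the left-hand side is expanded in powers of the $y_j$.

Let $J_n\subset\L$ be the ideal generated by all coefficients of $\Sigma_{1,n}$. Let $I_{q,n}\subset \L$ be the ideal generated by the coefficients of the non-constant monomials in $\Sigma_{q,n}$.

\begin{lem}\label{lem:ideals}
We have $J_n(Z)=J_n\cdot MU_*(Z)$. The ideal $I_{q,n}$ is generated by the classes $[G_q(\xi)]-[\mathrm{Gr}(q,n)\times M]$.
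\end{lem}

\begin{proof}
For $f:M\to Z$, the class of $G_q(\xi)\to M\to Z$ is $f_*(\Sigma_{q,n}(y)\cap[M])$. Write $\Sigma_{q,n}=\sum_i\sigma_iy^i$, so that $\sigma_0=[\mathrm{Gr}(q,n)]$. Expressing this series by elementary symmetric functions shows that the geometric classes lie in $J_n\cdot MU_*(Z)$ and $I_{q,n}$ respectively. Conversely, take $M=\prod_{j=1}^n\C P^{m_j}$, and let $\xi$ be the sum of the tautological line bundles. Then
\[
 [G_q(\xi)]=\sum_{i\le m}\sigma_i\prod_j[\C P^{m_j-i_j}].
\]
By induction on $m$, the coefficients $\sigma_m$ in question lie in the ideals generated by the geometric classes. Finally, taking products of manifolds gives $J_n(\mathrm{pt})\cdot MU_*(Z)\subset J_n(Z)$.
\end{proof}

\subsection{Two spaces of Laurent series and the class $\Delta$}\label{subsec:Delta}
For $F$ over $R$, define $g_i,\check g_i\in R((t))$ by
\[
 \frac1{t-_Fy}=\sum_{i\ge0}g_i(t)y^i,\qquad \frac1{y-_Ft}=\sum_{i\ge0}\check g_i(t)y^i,
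\]
and put $g:=g_0=1/t$. The leading terms of $g_i$ and $\check g_i$ are $t^{-i-1}$ and $-t^{-i-1}$. Let $V$ and $\check V$ be the $R$-spans of the $g_i$ and of the $\check g_i$, and let $V_d$ and $\check V_d$ be the spans of those with $i<d$. Thus
\[
 R((t))=V\oplus R[[t]]=\check V\oplus R[[t]].
\]
From the definitions,
\begin{equation}\label{eq:stable}
 \sum_i g_i(t+_Fs)y^i=\sum_ig_i(t)(y-_Fs)^i,\qquad
 \sum_ig_i(\bar t)y^i=\sum_i\check g_i(t)\bar y^{\,i}.
\end{equation}
Hence $t\mapsto\bar t$ interchanges $V$ and $\check V$, and $t\mapsto t+_Fs$ maps them into $V[[s]]$ and $\check V[[s]]$.

For submodules $U,U'\subset R((t))$, we write $UU'$ for the span of the products, $U^i$ for the $i$-fold product, and $U^\perp$ for $\{u:\rho(uU)=0\}$.

\begin{lem}\label{lem:perp}
The equation $\Sigma_{1,n}=0$ is equivalent to $\rho(V^n)=0$. For every $F$ we have $V^\perp=\check V$ and $\check V^\perp=V$.
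\end{lem}

\begin{proof}
The first claim is \eqref{eq:Quillen} with $f=1$. Next take $n=2$ and $f(t)=(t-_Fy_2)/(y_2-_Ft)$. Since $f(y_2)=-1$, the two terms on the right of \eqref{eq:Quillen} cancel, so $\rho(V\check V)=0$. By the leading terms of the $g_i$ and $\check g_i$, no nonzero element of $R[[t]]$ is orthogonal to $V$ or to $\check V$. The second claim follows.
\end{proof}

Put
\[
 X:=-g\,\check g_0=t^{-2}+\cdots,\qquad Y:=g\,\check g_1=-t^{-3}+\cdots.
\]
For the universal law, there are unique $a_i\in MU_{2i}$ $(i=1,2,3,4,6)$ such that the coefficients of $t^{-5},t^{-4},t^{-3},t^{-2},t^0$ vanish in
\begin{equation}\label{eq:W}
 Y^2+a_1XY+a_3Y-X^3-a_2X^2-a_4X-a_6 .
\end{equation}

\begin{defn}[The discriminant class]
We denote by $\Delta\in MU_{24}$ the discriminant of the Weierstrass cubic with coefficients $a_1,a_2,a_3,a_4,a_6$.
\end{defn}

If the series $X,Y$ of some law $F$ satisfy a Weierstrass equation, then its coefficients are necessarily the $a_i(F)$.

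\subsection{Elliptic genera of level $N$}\label{subsec:level}
Throughout, $(E,\omega)$ denotes an elliptic curve with a nowhere vanishing invariant differential, and $O$ is its origin. Let $N\ge2$. Triples $(E,\omega,P)$ over $\Z[1/N]$-algebras, with $P$ of exact order $N$, are classified by a smooth graded $\Z[1/N]$-algebra $\cR_N$, the ring of weakly holomorphic modular forms for $\Gamma_1(N)$ (see \cite{KM}). For such a triple there is a unique formal parameter $t$ at $O$ such that $dt=\omega$ at $O$ and $t^{-N}$ is a function on $E$ with divisor $N(P)-N(O)$. We call the group law of $E$, written in $t$, an \emph{elliptic law of level $N$}. The resulting homomorphism $\varphi_N:\L\to\cR_N$ is Hirzebruch's genus of level $N$ \cite{Hir}, and
\[
 \Ell^N_*(Z):=MU_*(Z)\otimes_{\L}\cR_N .
\]

\section{Formal group laws with constant Gysin image}\label{sec:main}

\subsection{Classification over a field}
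In this subsection $k$ is an algebraically closed field of any characteristic.

\begin{theorem}[Grassmann bundles over a field]\label{thm:field}
Let $1\le q<n$ and $n\neq 2q$. For a formal group law $F$ over $k$, the series $\Sigma_{q,n}$ is constant if and only if $F$ is one of the following, where $N>1$ divides $n$ and is invertible in $k$:
\begin{enumerate}
\item[(a)] $F(u,v)=(u+v+auv)/(1-buv)$ with $a,b\in k$;
\item[(b)] an elliptic law of level $N$;
\item[(c)] the group law of $\Gm$ in the parameter $t=\beta(z^N-1)/z^j$, where $\beta\in k^\times$, $0<j<N$ and $\gcd(j,N)=1$.
\end{enumerate}
\end{theorem}

\subsubsection{Models}
We first give a common description of the three types. A \emph{model of order $N$} of $F$ consists of a connected one-dimensional algebraic group $A$, a subgroup $H\subset A(k)$ of order $N$, an injective homomorphism $\lambda:H\to k^\times$, and a rational function $g$ on the smooth completion $\bar A$, such that:
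\begin{itemize}
\item $g$ has simple poles at the points of $H$, and no other poles on $\bar A$;
\item $g(z+w)=\lambda(w)g(z)$ for $w\in H$;
\item $F$ is the group law of $A$ in the parameter $t=1/g$.
\end{itemize}
The injectivity of $\lambda$ forces $N$ to be invertible in $k$.

\begin{lem}\label{lem:models}
The laws with a model of order $1$ are those of type {\rm(a)}. The laws with a model of order $N>1$ are those of types {\rm(b)} and {\rm(c)} for this $N$. They have the following properties.
\begin{enumerate}
\item If $N\mid n$, then $\Sigma_{q,n}$ is constant. If moreover $N>1$, then $\Sigma_{1,n}=0$.
\item In types {\rm(a)} and {\rm(c)}, $\Delta(F)=0$. In type {\rm(b)}, $X$ and $Y$ are Weierstrass coordinates on $E$ vanishing at $P$, so $\Delta(F)\ne0$, and
\[
 V_d=g\cdot H^0\bigl(E,\mathcal O(P+(d-1)O)\bigr)\qquad(d\ge1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $N=1$, then $t$ is a coordinate on $\bar A=\mathbb P^1$. The group coordinate is $(1+\alpha t)/(1+\alpha' t)$ for $\Gm$, and a multiple of $t/(1+\alpha t)$ for $\Ga$, in which case we put $\alpha'=\alpha$. This gives (a) with $a=\alpha+\alpha'$ and $b=\alpha\alpha'$, and every pair $(a,b)$ arises.

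If $N>1$, then $A\ne\Ga$. For $A=\Gm$ we have $H=\mu_N$, and $(z^N-1)g$ is a polynomial of degree at most $N$ that transforms by a faithful character of $\mu_N$. This is exactly (c). If $A$ is an elliptic curve, put $E=A/H$. The zeros of $g$ form one coset $P\in E$, and $g^N$ is a function on $E$ with divisor $N(P)-N(O)$. No smaller positive power of $g$ descends to $E$, so $P$ has order $N$. As $A\to E$ is \'etale, $F$ is of type (b). Conversely, for a law of type (b), adjoining $1/t$ to $k(E)$ defines a cyclic \'etale cover of degree $N$, which is a model.

(1) The series $\Sigma_{q,n}$ is the expansion of the rational function $\sum_I\prod_{i\in I,\,j\notin I}g(x_i-x_j)$ on $A^n$. This function is therefore regular at the origin, and so has no pole along the diagonals $x_i=x_j$. Translating $x_1$ by $w\in H$ multiplies each term by $\lambda(w)^{n-q}$ or by $\lambda(w)^{-q}$, and these are equal. Thus, for general $x_2,\dots,x_n$, the function has no pole in $x_1\in\bar A$. It is independent of $x_1$, and by symmetry it is constant. For $q=1$, the constant is fixed by multiplication by $\lambda(w)^{-1}$, so it vanishes if $N>1$.

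(2) The $g_i$ and $\check g_i$ are functions on $\bar A$ with poles only on $H$, and they transform by $\lambda$ and $\lambda^{-1}$. Hence $X$ and $Y$ are functions on $\bar A/H$ whose only poles are at the origin, of orders $2$ and $3$. They generate the function field, and the characteristic polynomial of $Y$ over $k[X]$ is a Weierstrass equation. This cubic is smooth exactly when $\bar A/H$ has genus one. In type (b), $X$ and $Y$ vanish at $P$ because $g$ does. Also $g_i/g\in H^0(E,\mathcal O(P+iO))$, and the formula for $V_d$ follows by counting dimensions.
\end{proof}

It remains to construct a model when $\Sigma_{q,n}$ is constant, which we assume for the rest of this subsection. Since $\Sigma_{n-q,n}(y)=\Sigma_{q,n}(\bar y)$, we may also assume $q<n-q$. Put $I_0=\{1,\dots,q\}$. We say that $I$ \emph{separates} a pair of indices if it contains exactly one of them. No $q$-subset other than $I_0$ separates all the pairs $i\le q<j$.

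\subsubsection{From the formal group to an algebraic group}
Let $\Omega_n$ be the fraction field of $k[[x_1,\dots,x_n]]$. Its subfields $k((x_i))$ are linearly disjoint over $k$; let $\cP_n$ be their compositum. Define the subfield
\[
 \cA:=\{u\in k((t)) : u(x_1-_Fx_2)\in\cP_2\}.
\]
For $i<j$, let $\Omega^{ij}\subset\Omega_n$ be the field generated by the power series not involving $x_i$ together with those not involving $x_j$.

\begin{lem}\label{lem:indep}
If $u_1,\dots,u_r\in k((t))$ are linearly independent over $\cA$, then the elements $u_l(x_i-_Fx_j)$ are linearly independent over $\Omega^{ij}$.
\end{lem}

\begin{proof}
Write $x=x_i$ and $y=x_j$, and suppose that there is a relation. Clear the denominators of its coefficients, and extract a suitable monomial in the other variables. This gives a nontrivial relation over $\cP_2$. Choose a shortest one, $\sum_l f_l\,u_l(x-_Fy)=0$, with one coefficient equal to $1$.

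The substitution $(x,y)\mapsto(x+_Fs,\,y+_Fs)$ embeds $\Omega_2$ in $\Omega_2[[s]]$, sends $\cP_2$ into $\cP_2[[s]]$, and fixes each $u_l(x-_Fy)$. The coefficient of a positive power of $s$ gives a shorter relation, which must be trivial. So every $f_l$ is fixed. Put $w=x-_Fy$, and regard $f_l$ as a Laurent series in $y$ over $k((w))$. It satisfies $f_l(y+_Fs)=f_l(y)$. Either $f_l$ or $1/f_l$ is a power series in $y$, and setting $y=0$ shows that it is independent of $y$. Hence $f_l$ is a series in $w$, and this series belongs to $\cA$. This contradicts the independence of the $u_l$.
\end{proof}

\begin{prop}\label{prop:group}
Let $K\subset k((t))$ be the field generated over $k$ by $V$ and $\check V$. Then $K$ is the function field of a connected commutative algebraic group $A$. The inclusion $K\subset k((t))$ is given by a point $\gamma(t)\in A(k[[t]])$ with $\gamma(0)=0$ and $\gamma(x+_Fy)=\gamma(x)+\gamma(y)$. The rational function
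\begin{equation}\label{eq:global}
 \sum_{|I|=q}T_I,\qquad T_I=\prod_{i\in I,\ j\notin I}g(x_i-x_j),
\end{equation}
on $A^n$ is constant.
\end{prop}

\begin{proof}
We first show that $g\in\cA$. If not, choose a basis $\{b_l\}$ of $k((t))$ over $\cA$ containing $1$ and $g$. The field $\Omega^{ij}$ contains $\cP_n$ and all Laurent series in the differences belonging to the other pairs. Applying Lemma \ref{lem:indep} to one pair after another, we see that the products $\prod_{i<j}b_{l_{ij}}(x_i-_Fx_j)$ are linearly independent over $\cP_n$. Expand the terms of \eqref{eq:Sigma} in these products. The term $T_{I_0}$ is itself one of them, different from $1$. It can occur in the expansion of $T_I$ only if $I$ separates all pairs $i\le q<j$, that is, only if $I=I_0$. Hence $\Sigma_{q,n}$ is not constant, a contradiction.

We therefore have an identity with finite sums,
\[
 g(x-_Fy)\sum_l\mu_l(x)\nu_l(y)=\sum_l\alpha_l(x)\beta_l(y),\qquad \sum_l\mu_l(x)\nu_l(y)\neq0 .
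\]
Expanding it in $y$, and then in $x$, shows that $K$ lies in the field generated by the $\alpha_l,\beta_l,\mu_l,\nu_l$. So $K$ is finitely generated. Take the $\nu_l$ linearly independent over $k$. The expansion in $y$ is a homogeneous linear system for the $\alpha_l$ and $\mu_l$, with coefficients in $K$. It thus has a solution in $K$ with some $\mu_l\ne0$, and we replace the $\alpha_l,\mu_l$ by this solution. Regroup so that the $\mu_l$ are linearly independent over $k$, and repeat the argument for the $\beta_l,\nu_l$. We obtain $g(x-_Fy)\in K_xK_y$, where $K_x$ is the copy of $K$ in the variable $x$.

By \eqref{eq:stable}, $K$ is stable under $t\mapsto\bar t$, and $t\mapsto t+_Fs$ maps it into $K[[s]]$. Replace $y$ by $y+_Fs$ in $g(x-_Fy)$ and in $g(y-_Fx)$, and expand in $s$. This shows that $g_i(x-_Fy)$ and $\check g_i(x-_Fy)$ lie in $K_xK_y$. Thus $u(x\pm_Fy)\in K_xK_y$ for all $u\in K$. On a variety with function field $K$, formal addition therefore defines an associative and commutative rational composition law, and $(a,b)\mapsto(a,a+b)$ is birational. By Weil's theorem (\cite{Weil}, \cite[\S5.1]{BLR}), such a law is birationally equivalent to the law of a connected algebraic group $A$.

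The inclusion $K\subset k((t))$ is a point $\gamma\in A(k((t)))$ with $\gamma(x+_Fy)=\gamma(x)+\gamma(y)$. Both $\gamma(x+_Fy)$ and $\gamma(y)$ are defined over $k((y))[[x]]$, and they agree at $x=0$. Hence $\gamma$ is defined over $k[[t]]$ and $\gamma(0)=0$. By linear disjointness, $(\gamma(x_1),\dots,\gamma(x_n))$ is a generic point of $A^n$, which gives the last assertion.
\end{proof}

\subsubsection{The poles of $g$}
\begin{proof}[Proof of Theorem $\ref{thm:field}$]
By Lemma \ref{lem:models}, it suffices to show that $(A,g)$ gives a model of order dividing $n$. Let $H$ be the group of those $w\in A(k)$ for which $g(z+w)/g(z)$ is a constant $\lambda(w)$. For any $w\in A(k)$, the Laurent series $g(w+\gamma(t))$ is defined and nonzero, since $\gamma$ is generic. Let $m(w)\in\Z$ be its pole order. We have $m(0)=1$.

\emph{Step 1. If $m(w)>0$, then $w\in H$.} Replacing $w$ by $-w$ if necessary, assume $m:=m(w)\ge m(-w)$. Choose distinct $e_1,\dots,e_{n-1}\in k$. Let $z\in A(k)$ be such that $g$ is regular and nonzero at $\pm z$ and $\pm(z+w)$. Evaluate \eqref{eq:global} at the $k((\epsilon))$-point
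\[
 x_i=w+\gamma(e_i\epsilon)\quad(i\le q),\qquad x_j=\gamma(e_j\epsilon)\quad(q<j<n),\qquad x_n=-z .
\]
The factors involving $x_n$ are regular at $\epsilon=0$. Each other factor has pole order at most $m$. There are $q(n-1-q)$ of these other factors in $T_I$ if $n\notin I$, and $(q-1)(n-q)$ if $n\in I$. The first number exceeds the second by $n-2q>0$. The coefficient of $\epsilon^{-mq(n-1-q)}$ therefore gives
\[
 \sum_{l=0}^q c_l\,g(z+w)^{q-l}g(z)^l=0 .
\]
Here $c_l\in k$ comes from the sets $I\not\ni n$ with $|I\setminus I_0|=l$, and is independent of $z$. Only $I_0$ contributes to $c_0$, and all its factors not involving $x_n$ have pole order exactly $m$. So $c_0\ne0$. Thus $g(z+w)/g(z)$ takes finitely many values on a dense open set, and is constant.

\emph{Step 2. $\lambda(w)^n=1$ for $w\in H$.} (For $q=1$ this argument appears in \cite{Bun,Net}.) Suppose $\lambda(w)^n\ne1$. Translating $x_i$ by $w$ multiplies $T_I$ by $\lambda(w)^{n-q}$ if $i\in I$, and by the different number $\lambda(w)^{-q}$ otherwise. Hence, whenever a sum of some of the $T_I$ is constant, so is its partial sum over the sets containing $i$. Taking $i=1,\dots,q$ in turn, we find that $T_{I_0}$ is constant, which is false.

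\emph{Step 3. $A$ is a curve.} We have $g(z-\gamma(y))=\sum g_i(z)y^i$ and $g(\gamma(y)-z)=\sum\check g_i(z)y^i$. So translation by an element of $\ker\lambda$ fixes $V$ and $\check V$, hence $K$, and this element is $0$. Thus $\lambda$ is injective, and $H$ has finite order $N\mid n$ by Step 2.

Since $g(\gamma(t))=1/t$, the function $g$ is not regular at $0$, and its polar divisor on $A$ is not empty. At a general point $w$ of each component of this divisor, $1/g$ is regular and vanishes. Then $m(w)>0$, so $w\in H$. As $H$ is finite, $\dim A=1$, and the poles of $g$ on $A$ are the points of $H$. Since $1/g$ pulls back to $t$, it is a local parameter at $0$. So the poles are simple, and $F$ is the group law of $A$ in this parameter.

\emph{Step 4. $g$ has no pole on $\bar A\setminus A$.} Otherwise choose a boundary point $\infty$ at which the pole order $m>0$ is largest. Translations fix the boundary points, and inversion permutes them. For general $w_1,\dots,w_n\in A(k)$, put $x_i=z+w_i$ for $i\le q$ and $x_j=w_j$ for $j>q$. At $z=\infty$, every factor in \eqref{eq:global} has pole order at most $m$, and $T_{I_0}$ has pole order $mq(n-q)$. Every other $T_I$ has a factor independent of $z$, hence a smaller pole order. So the sum has a pole, a contradiction.
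\end{proof}

\begin{rem}
The hypothesis $n\ne2q$ cannot be dropped. If $n=2q$ with $q$ odd, then complementary subsets cancel in \eqref{eq:Sigma} for every law with $\bar t=-t$. We do not classify the solutions for $n=2q$.
\end{rem}

\subsection{Characters of level $n$}\label{subsec:characters}
We now introduce the objects that replace points of order dividing $n$ when $n$ is not invertible. Let $(E,\omega)$ be defined over a ring $R$. Let $\hat E=\bigcup_m mO$ be its formal group, and let
\[
 \hat E_n:=[n]^{-1}(\hat E)=\bigcup_m[n]^*(mO)
\]
be the formal completion of $E$ along $E[n]$. The map $[n]:\hat E_n\to\hat E$ is a torsor under the finite locally free group scheme $E[n]$. If $n$ is invertible in $R$, then $\hat E_n=E[n]\times\hat E$. Over an algebraically closed field $k$ of any characteristic,
\begin{equation}\label{eq:split}
 \hat E_n=E[n](k)\times\hat E .
\end{equation}

\begin{defn}[Characters of level $n$]
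A character of level $n$ on $E$ is a homomorphism $\chi:\hat E_n\to\Gm$ that is trivial on $\hat E$ and nontrivial on every geometric fiber over $\Spec R$.
\end{defn}

\subsubsection{The formal group law of a character}
Let $P\in E[n](R)$ be disjoint from $O$, and put $L=\mathcal O(P-O)$. Near $O$ this is the ideal of $O$, so $\omega$ trivializes $L|_O$. By the theorem of the square, the scheme $\pi:\cG\to E$ of generators of $L$ is a commutative group scheme with identity $\omega$. It is an extension of $E$ by $\Gm$, and we write it multiplicatively. A section $\sigma:\hat E\to\cG$ of $\pi$ preserving the identity is the same thing as a formal parameter $t$ with $dt=\omega$ at $O$.

The bundles $[n]^*L$ and $L^{\otimes n}$ are trivial. Their trivializations give morphisms
\[
 \phi:E\to\cG\quad\text{with }\pi\phi=[n],\qquad \psi:\cG\to\Gm,\quad\psi(v)=h\cdot v^{\otimes n},
\]
where $h$ has divisor $n(P)-n(O)$. We normalize both to preserve the identity. Then
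\begin{equation}\label{eq:power}
 \phi(z+z')=\phi(z)\phi(z'),\qquad v^n=\psi(v)\,\phi(\pi v).
\end{equation}
Indeed, the ratio of the two sides is a unit on $E\times E$, respectively on $E$, and it equals $1$ at the origin. The restriction of $\phi$ to $E[n]$ has values in $\Gm$. Up to a sign convention, $P\mapsto\phi^{-1}|_{E[n]}$ is the isomorphism $E[n]\cong\Hom(E[n],\Gm)$ given by the Weil pairing \cite[\S2.8]{KM}; here $\phi^{-1}$ means $1/\phi$.

Given a character $\chi$ of level $n$, let $P$ correspond to $\chi|_{E[n]}$. It is disjoint from $O$ by \eqref{eq:split}. The homomorphism $\phi\chi:\hat E_n\to\cG$ is trivial on $E[n]$. So it descends to a homomorphism $\sigma:\hat E\to\cG$, a section of $\pi$, with
\begin{equation}\label{eq:sigma}
 \sigma(nz)=\phi(z)\chi(z)\qquad(z\in\hat E_n).
\end{equation}
Let $t$ be the corresponding parameter, and let $F_\chi$ be the group law of $E$ in $t$. For $z\in\hat E$, equations \eqref{eq:power} and \eqref{eq:sigma} give $\psi(\sigma(z))=1$, that is, $t^{-n}=h$.

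If $n$ is invertible, then giving $\chi$ is the same as giving $P$. In that case the order $N$ of $P$ is locally constant on $\Spec R$, and $F_\chi$ is the elliptic law of level $N$ of $(E,\omega,P)$.

\subsubsection{Flatness}
Let $S$ be the polynomial ring over $\Z$ on five Weierstrass coefficients, with the discriminant inverted. It carries the universal Weierstrass curve with its standard differential. Every pair $(E,\omega)$ over a ring is a pull-back of this one.

\begin{prop}\label{prop:flat}
The characters of level $n$ on the universal Weierstrass curve are represented by a flat $S$-algebra $C$. For any character $\chi$ of level $n$, the law $F_\chi$ satisfies $\Sigma_{1,n}=0$, and its series $X,Y$ are Weierstrass coordinates on $E$ vanishing at $P$. In particular $\Delta(F_\chi)$ is a unit.
\end{prop}

\begin{proof}
Consider the modules of distributions
\[
 \cD=\varinjlim_m\Hom_S\bigl(\Gamma(mO,\mathcal O),S\bigr),\qquad
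 \cD_n=\varinjlim_m\Hom_S\bigl(\Gamma([n]^*(mO),\mathcal O),S\bigr).
\]
The subschemes $mO$ and $[n]^*(mO)$ are finite and locally free over $S$. So these modules are flat and commute with base change. Convolution makes them commutative $S$-algebras, and $\hat E\subset\hat E_n$ gives a homomorphism $\cD\to\cD_n$. An $S$-linear map $\cD_n\to R$ is a function on $\hat E_n$ over $R$, and it is an algebra homomorphism exactly when this function is a character. Hence the characters trivial on $\hat E$ are represented by $C_0=\cD_n\otimes_{\cD}S$, where $\cD\to S$ is the trivial character.

Now $C_0$ is the zeroth homology of the bar complex, whose terms $\cD_n\otimes_S\cD^{\otimes i}$ are flat over $S$. Over an algebraically closed field $k$, this complex computes $\Tor^{\cD\otimes k}_*(\cD_n\otimes k,k)$. By \eqref{eq:split}, $\cD_n\otimes k$ is free over $\cD\otimes k$, with basis $E[n](k)$. So the higher homology vanishes over $k$, and Lemma \ref{lem:flat} of the Appendix shows that $C_0$ is flat over $S$. The locus where the character is nontrivial is the inverse image of the affine open set $E\setminus O$ under $P:\Spec C_0\to E$. It is thus an affine open subscheme $\Spec C$, and $C$ is flat over $S$.

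It suffices to prove the other assertions over $C$. They amount to the vanishing of certain elements of $C$. For instance, if $x,y$ are the given Weierstrass coordinates, the claim on $X,Y$ is that $X=x-x(P)$ and $Y=y-y(P)+cX$, where $c$ is the coefficient of $t^{-2}$ in $Y-y$. By flatness, $C$ embeds in $C\otimes\Q$. The latter is the ring of the \'etale $(S\otimes \Q)$-scheme $E[n]\setminus O$, so it is reduced and of finite type over $\Q$. We may therefore check at complex points, where Lemma \ref{lem:models} applies.
\end{proof}

\subsection{Classification over a ring}

\begin{theorem}[Projective bundles over a ring]\label{thm:ring}
Let $n\ge3$, and let $R$ be any ring. The map $(E,\omega,\chi)\mapsto F_\chi$ is a bijection from the isomorphism classes of triples over $R$, with $\chi$ a character of level $n$, to the formal group laws $F$ over $R$ with
\begin{equation}\label{eq:hyp}
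 \Sigma_{1,n}=0,\qquad \Delta(F)\in R^\times .
\end{equation}
\end{theorem}

The main step is to recover the curve and the point $P$ from $F$.

\begin{prop}\label{prop:curve}
Let $n\geq 3$ and let $F$ satisfy \eqref{eq:hyp}. Then the series \eqref{eq:W} vanishes, so that $B=R[X,Y]$ is the ring of $E\setminus O$ for an elliptic curve $E$ with formal parameter $t$. The group law of $E$ in $t$ is $F$, and
\[
 BV\subset V,\qquad V^{n-1}=\check V,\qquad V\check V=B .
\]
\end{prop}

\begin{proof}
Each assertion says that certain coefficients vanish, or that certain elements lie in a submodule of a free $R$-module. Since all our constructions commute with change of ring, we may assume that $R$ is local, with maximal ideal $\mathfrak m$. By Lemma \ref{lem:perp}, $\rho(V^n)=0$.

Let $k$ be an algebraic closure of $R/\mathfrak m$. By Theorem \ref{thm:field} and Lemma \ref{lem:models}, $F$ is of type (b) over $k$, given by a curve $E_0$ and a point $P_0$. Put
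\[
 W^i_d:=g^i\cdot H^0\bigl(E_0,\mathcal O(iP_0+(d-i)O)\bigr)\subset k((t)).
\]
This space has dimension $d$ for $d\ge1$, and is zero for $d<0$. For $d\le e$ we have $W^i_d=W^i_e\cap t^{-d}k[[t]]$, and over $k$ we have $V_d=W^1_d$. On an elliptic curve, multiplication of sections of two line bundles of degrees at least $2$ and at least $3$ is surjective \cite[Theorem 6]{MumQ}. Hence
\begin{equation}\label{eq:mult}
 W^i_d\,W^j_e=W^{i+j}_{d+e}\qquad(d\ge2,\ e\ge3).
\end{equation}
We use Nakayama's lemma in the following form: a map of finite free $R$-modules that is surjective over $k$ is split surjective, so its kernel commutes with base change.

\emph{Step 1. $V_2V^{n-2}=V^{n-1}=\check V$.} We have $V^{n-1}\subset V^\perp=\check V$. For $e\ge3$, multiplication thus maps $V_2\otimes V_e^{\otimes(n-2)}$ to $\check V_{2+(n-2)e}$. By \eqref{eq:mult} and a dimension count, this map is surjective over $k$, hence over $R$.

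\emph{Step 2. For $i\ge1$ we have $V^i+t^{-1}R[[t]]=R((t))$, and there is $u_i\in V^i\cap t^{-1}R[[t]]$ whose reduction is not in $tk[[t]]$.} For $e\ge3$, consider the multiplication map
\[
 V_e^{\otimes i}\longrightarrow t^{-ie}R[[t]]/t^{-1}R[[t]].
\]
Over $k$ its image is $W^i_{ie}/W^i_1$, of dimension $ie-1$. So it is surjective, which proves the first claim. Its kernel commutes with base change, so the product $u_i$ of some element of the kernel reduces to a nonzero element of $W^i_1$. This element is not in $tk[[t]]$, because $W^i_{-1}=0$.

\emph{Step 3. The ring $B':=\{b\in R((t)):bV\subset V\}$ contains elements $b_2=t^{-2}+\cdots$ and $b_3=-t^{-3}+\cdots$ congruent to $X$ and $Y$ modulo $\mathfrak m$.} An element of $V^2\cap tR[[t]]$ is orthogonal to $V^{n-2}$ and to $t^{-1}R[[t]]$. By Step 2 it is orthogonal to all of $R((t))$, so
\begin{equation}\label{eq:V2}
 V^2\cap tR[[t]]=0 .
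\end{equation}
The functional $w\mapsto\rho(u_{n-2}w)$ on $t^{-7}R[[t]]/tR[[t]]$ is well defined, and is surjective by the choice of $u_{n-2}$. Its kernel $Q$ is a free direct summand of rank $7$. Since $\rho(V^n)=0$, multiplication gives a map $V_2\otimes V_5\to Q$. Over $k$ its image is isomorphic to $W^2_7$, of dimension $7$, so it is surjective.

Modulo $\mathfrak m$, the space $V$ is stable under $X$ and $Y$, and the tensors
\[
 g_0\otimes Xg_1-g_1\otimes Xg_0,\qquad g_0\otimes Yg_1-g_1\otimes Yg_0
\]
lie in the kernel of this map. Each of them therefore lifts to an element $g_0\otimes v-g_1\otimes v'$ of the kernel over $R$. By \eqref{eq:V2}, $g_0v=g_1v'$ exactly. The series $b=v/g_1=v'/g_0$ lies in $t^{-3}R[[t]]$, reduces to $X$ or $Y$, and satisfies $bV_2\subset V$. By Step 1,
\[
 b\check V=bV_2V^{n-2}\subset V^{n-1}=\check V .
\]
Hence $bV\subset\check V^\perp=V$. Suitable linear combinations of these two series are the required $b_2$ and $b_3$.

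\emph{Step 4. $B'$ is the ring of $E\setminus O$ for an elliptic curve $E$.} Since $\rho(u_n)=0$, the series $u_n$ lies in $R[[t]]$, and it is a unit there by Step 2. Let $b\in B'\cap t^{-1}R[[t]]$. Then $bu_n\in V^n$, so $\rho(bu_n)=0$ and $b\in R[[t]]$. Now $(b-b(0))g$ lies in $V\cap R[[t]]=0$. Thus
\begin{equation}\label{eq:const}
 B'\cap t^{-1}R[[t]]=R .
\end{equation}
It follows that the $b_2^i$ and $b_2^ib_3$ $(i\ge0)$ form a basis of $B'$, and that $b_2,b_3$ satisfy a Weierstrass equation. This equation reduces to that of $E_0$, so it defines an elliptic curve $E$ over $R$. As $-b_2/b_3=t+\cdots$, the completion of $E$ along $O$ has ring $R[[t]]$. Let $\gamma(t)\in E(R[[t]])$ be the resulting point.

\emph{Step 5. $F$ is the group law of $E$.} Let $R_m=R[s]/(s^m)$. By \eqref{eq:stable}, the automorphism $\theta:u(t)\mapsto u(t+_Fs)$ of $R_m((t))$ preserves $V\otimes R_m$. So it preserves the stabilizer $B'\otimes R_m$. The point $\gamma(t+_Fs)-\gamma(t)$ of $E(R_m((t)))$ is therefore defined both over $B'\otimes R_m$ and over $R_m[[t]]$, and in both rings it is congruent to $O$ modulo $s$. The value of the local parameter $-b_2/b_3$ at this point lies in the intersection of the two rings, which is $R_m$ by \eqref{eq:const}. So the point is independent of $t$. Setting $t=0$ shows that it is $\gamma(s)$. Since $m$ is arbitrary, the claim follows.

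\emph{Step 6. Conclusion.} By Step 5, $\omega_F$ is the invariant differential of $E$. The residue theorem gives $\rho(B')=0$, so $B'\subset B'^\perp$. Now
\[
 R((t))=B'\oplus Rt^{-1}\oplus tR[[t]].
\]
Pairing with elements of $B'$ of pole orders $0,2,3,\dots$ shows that $B'^\perp$ meets $Rt^{-1}\oplus tR[[t]]$ in zero. Hence $B'^\perp=B'$. Since $\rho(B'V\check V)=0$, the $B'$-module $V\check V=V^n$ is an ideal of $B'$. It contains $u_n$, which is a unit of $R$ by Step 4. So $V\check V=B'$. In particular $X,Y\in B'$. They are then Weierstrass coordinates on $E$, so \eqref{eq:W} vanishes and $B'=B$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:ring}$]
By Proposition \ref{prop:flat}, $F_\chi$ satisfies \eqref{eq:hyp} and determines $(E,\omega,P,t)$. It then determines $\chi$ by \eqref{eq:sigma}. So the map is well defined and injective.

Let $F$ satisfy \eqref{eq:hyp}. Take $E$ and $B$ from Proposition \ref{prop:curve}, and put $\omega=\omega_F$. The $B$-modules $V$ and $\check V$ are inverse to each other, and $V^n=B$. So $\mathfrak p:=g\check V$ is an invertible ideal of $B$, with
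\[
 \mathfrak p^{-1}=tV,\qquad \mathfrak p^n=t^{-n}B .
\]
The basis elements $g\check g_i$ of $\mathfrak p$ have pole orders $2,3,\dots$, so $B=R\oplus\mathfrak p$. Thus $\mathfrak p$ is the ideal of a point $P\in E(R)$ disjoint from $O$, and $h=t^{-n}$ is a function with divisor $n(P)-n(O)$. In particular $nP=O$. Form $L$, $\cG$, $\phi$ and $\psi$ as in \S\ref{subsec:characters}, and let $\sigma:\hat E\to\cG$ be the section given by $t$. Then $\psi\circ\sigma=1$.

We claim that $\sigma$ is a homomorphism. Work over $R_m=R[s]/(s^m)$, and let $\tau$ be translation by the point $s\in\hat E(R_m)$. On Laurent series, $\tau^*$ is the automorphism $\theta$ of Step 5. Over $E\setminus O$, the sections of $L$ form the module $t\cdot(V\otimes R_m)$, and so those of $\tau^*L$ form $\theta(t)\cdot(V\otimes R_m)$. Multiplication by $\theta(t)/t$ is therefore an isomorphism $L\to\tau^*L$ over $E\setminus O$. It carries the formal generator $t$ to the formal generator $\theta(t)$, so it extends to an isomorphism over $E$. Multiplication by $\sigma(s)$ in $\cG$ is another isomorphism $L\to\tau^*L$, and the two differ by a unit $c\in R_m$. Hence $\sigma(z+s)=c\,\sigma(z)\sigma(s)$ for $z\in\hat E$. Taking $z=O$ gives $c=1$, which proves the claim.

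Now $\chi(z):=\sigma(nz)/\phi(z)$ is a homomorphism $\hat E_n\to\Gm$. For $z\in\hat E$, equation \eqref{eq:power} gives
\[
 \chi(z)=\sigma(z)^n/\phi(z)=\psi(\sigma(z))=1 .
\]
On $E[n]$, the character $\chi$ equals $1/\phi$ and so corresponds to $P$. Since $P$ is disjoint from $O$, it is nontrivial on every geometric fiber. Thus $\chi$ is a character of level $n$, and $F_\chi=F$ by \eqref{eq:sigma}.
\end{proof}

\section{Applications --Elliptic homology--}\label{sec:appl}

\subsection{Complex bordism modulo projective bundles}
For a prime $p$, let $v_i\in\L$ be the coefficient of $t^{p^i}$ in the $p$-series, so that $v_0=p$. We call an $\L$-module $\mathcal M$ \emph{Landweber exact} if $v_i$ acts injectively on $\mathcal M/(v_0,\dots,v_{i-1})\mathcal M$ for all $p$ and all $i\ge0$. Landweber's theorem \cite{Lan} states that, for a graded module with this property, $MU_*(-)\otimes_\L\mathcal M$ is a homology theory. We say that the theory has \emph{height two at $p$} if $\mathcal M/(p,v_1)\mathcal M$ is nonzero and $v_2$ acts invertibly on it.

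\begin{theorem}[Elliptic homology from projective bundles]\label{thm:main}
Let $n\ge3$ and $\cE^n_*(Z)=(MU_*(Z)/J_n(Z))[\Delta^{-1}]$.
\begin{enumerate}
\item The functor $\cE^n_*(-)$ is a multiplicative homology theory. Its coefficient ring $\cE^n_*$ is torsion-free and classifies the triples $(E,\omega,\chi)$, with $\chi$ a character of level $n$. Its formal group is that of the universal curve $E$.
\item The genera $\varphi_N$ induce a natural isomorphism
\[
 \cE^n_*(Z)[1/n]\;\cong\prod_{N\mid n,\ N>1}\Ell^N_*(Z)[1/n].
\]
\item If $n$ is a power of a prime $p$, then $p$ is already invertible in $\cE^n_*$. In particular, $\cE^p_*(-)\cong\Ell^p_*(-)$ for every odd prime $p$.
\item If $n$ is not a prime power, then every elliptic curve over an algebraically closed field is a fiber of the universal curve, and $\cE^n_*(-)$ has height two at every prime.
\end{enumerate}
\end{theorem}

\begin{proof}
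By Lemma \ref{lem:ideals},
\[
 \cE^n_*(Z)=MU_*(Z)\otimes_\L\cE^n_*,\qquad \cE^n_*=(\L/J_n)[\Delta^{-1}].
\]
This ring classifies the laws satisfying \eqref{eq:hyp}. By Theorem \ref{thm:ring}, it classifies the triples $(E,\omega,\chi)$.

The law $F_\chi$ over the ring $C$ of Proposition \ref{prop:flat} defines a homomorphism $\cE^n_*\to C$. The universal triple over $\cE^n_*$, with its Weierstrass coordinates $X,Y$, defines $C\to\cE^n_*$. The composite $\cE^n_*\to C\to\cE^n_*$ preserves the formal group law, so it is the identity. Hence $\cE^n_*$ is a direct summand of $C$ as an $\L$-module.

The standard law of the Weierstrass curve over $S$ is Landweber exact. Indeed, $S$ is torsion-free. The ring $S/p$ is a domain, and $v_1\ne0$ in it because ordinary curves exist in characteristic $p$. Finally, $v_2$ is a unit in $S/(p,v_1)$, because the formal group of an elliptic curve has height at most two. As $C$ is flat over $S$, the same law is Landweber exact over $C$. The ideals $(v_0,\dots,v_{i-1})$, and the classes of the $v_i$ modulo them, are unchanged by a strict isomorphism of laws. So $C$ is Landweber exact for $F_\chi$, and the same holds for its direct summand $\cE^n_*$. This proves (1).

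Over $\Z[1/n]$, a character of level $n$ is a point $P\in E[n]$ disjoint from $O$, and its order is locally constant. By \S\ref{subsec:characters}, we obtain $\cE^n_*[1/n]\cong\prod_N\cR_N[1/n]$ as $\L$-algebras. This gives (2).

Over an algebraically closed field $k$, a character of level $n$ is a nontrivial homomorphism $E[n](k)\to k^\times$, by \eqref{eq:split}. One exists if and only if $n$ has a prime factor different from the characteristic of $k$. If $n$ is a power of $p$, then $\cE^n_*$ has no point of characteristic $p$, which gives (3). If $n$ is not a prime power, then every pair $(E,\omega)$ over $k$ has such a character. Supersingular curves exist in each positive characteristic, and (4) follows.
\end{proof}

\subsection{Kernels of elliptic genera}
The absence of torsion in $\cE^n_*$ gives an integral statement of Ochanine's type.

\begin{cor}[Projective bundles and genera of level $N$]\label{cor:kernel}
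Let $n\ge3$, and let $M$ be a closed stably complex manifold. Then $\varphi_N(M)=0$ for all divisors $N>1$ of $n$ if and only if, for some $r\ge0$, the class $\Delta^r[M]$ is represented by the total space $P(\xi)$ of the projective bundle of a vector bundle $\xi$ of rank $n$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the ring $(\L/J_n)[\Delta^{-1}]$ embeds in $\prod_N\cR_N[1/n]$, and each $\cR_N$ is torsion-free. So the first condition holds exactly when $\Delta^r[M]\in J_n$ for some $r$. Since the base may be disconnected, Lemma \ref{lem:ideals} shows that the homogeneous elements of $J_n$ are the classes $[P(\xi)]$.
\end{proof}

\begin{rem}
The factor $\Delta^r$ is needed in general. The ideal $J_n$ is zero in dimensions below $2n-2$, while all the $\varphi_N$ vanish on a common nonzero class of dimension $10$ {\rm\cite{Hoehn}}.
\end{rem}

For Grassmann bundles we obtain the radical of the ideal $I_{q,n}$, with nothing inverted.

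\begin{cor}[Grassmann bundles and genera of level $N$]\label{cor:grass}
Let $1\le q<n$ and $n\ne2q$, and let $M$ be a closed stably complex manifold. Some power of $[M]$ lies in the ideal of $MU_*$ generated by the classes $[G_q(\xi)]-[\mathrm{Gr}(q,n)\times M']$, where $\xi\to M'$ has rank $n$, if and only if the $\chi_y$-genus of $M$ vanishes and $\varphi_N(M)=0$ for all divisors $N>1$ of $n$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:ideals}, the first condition says that $[M]$ lies in every prime ideal containing $I_{q,n}$. Equivalently, $[M](F)=0$ for every law $F$ in Theorem \ref{thm:field}, over every $k$. The genus of type (a) is the homogeneous form of the $\chi_y$-genus, and the rings $\Z[a,b]$ and $\cR_N$ are reduced. So vanishing for the types (a) and (b) is the second condition.

It remains to see that type (c) imposes nothing more. These laws are defined over $\Z[1/N,\beta^{\pm1}]$, so we may take $k=\C$. The function $g(z)=z^j/(\beta(z^N-1))$ vanishes at $0$ and $\infty$. For $0<|\epsilon|<1$, the series $\sum_{m\in\Z}g(\epsilon^mz)$ therefore converges, and it gives a model of order $N$ on the elliptic curve $\C^\times/\epsilon^{\Z}$. As $\epsilon\to0$, these laws of type (b) converge coefficientwise to the given law of type (c). Hence $[M]$ vanishes for it as well.
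\end{proof}

\section{Appendix}\label{sec:app}

\subsection{A flatness criterion}
The modules in the proof of Proposition \ref{prop:flat} are not finitely generated. We used there the following standard criterion, which needs no finiteness.

\begin{lem}\label{lem:flat}
Let $S$ be a Noetherian ring, and let $\cdots\to K_1\to K_0\to0$ be a complex of flat $S$-modules. Suppose that $H_i(K\otimes_Sk)=0$ for all $i>0$ and all algebraically closed fields $k$ over $S$. Then $H_0(K)$ is flat over $S$.
\end{lem}

\begin{proof}
We claim that $H_i(K\otimes S/\mathfrak a)=0$ for all $i>0$ and all ideals $\mathfrak a$. If not, choose $\mathfrak a$ maximal among the ideals for which this fails. The module $S/\mathfrak a$ has a finite filtration with quotients $S/\mathfrak p$, for primes $\mathfrak p\supset\mathfrak a$. The claim fails for one of these, so $\mathfrak a$ is prime. For $s\notin\mathfrak a$, the exact sequence
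\[
 0\longrightarrow S/\mathfrak a\xrightarrow{\ s\ }S/\mathfrak a\longrightarrow S/(\mathfrak a,s)\longrightarrow0
\]
and the maximality of $\mathfrak a$ show that $s$ acts injectively on $H_i(K\otimes S/\mathfrak a)$. This module therefore embeds in the homology over the fraction field of $S/\mathfrak a$, which is zero for $i>0$. This contradiction proves the claim.

Taking $\mathfrak a=0$, we see that $K$ is a flat resolution of $H_0(K)$. The claim then says that $\Tor_1^S(H_0(K),S/\mathfrak a)=0$ for every $\mathfrak a$, so $H_0(K)$ is flat.
\end{proof}

\end{document}
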